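\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\wid}{\operatorname{wd}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Light}{\textbf{Light}}
\newcommand{\Decode}{\textbf{Decode}}
\newcommand{\Place}{\textbf{Place}}

\begin{document}

\title{Unordered Tree Inclusion in $O^{\ast}(1.846^d)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given two rooted, node-labeled trees $P$ and $T$, the \emph{unordered tree
inclusion problem} asks for the minimal subtrees of $T$ from which $P$ arises
by deleting nodes. The problem is NP-hard. Akutsu, Jansson, Li, Takasu, and
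Tamura solved it in $O(d\,2^d mn^2)$ time, where $m$ and $n$ are the sizes of
$P$ and $T$ and $d$ is the degree of $P$, and asked whether the base~$2$ can
be lowered. We give a deterministic algorithm that runs in
$O(1.846^d\,mn\log^3 n)$ time on all inputs. It uses the recent
subexponential-time algorithm for Set Cover with sets of bounded size as a
black box. We also show that the base can be brought arbitrarily close to~$1$
if $T$ has bounded height, whereas base $1.07$ for general $T$ would refute
the Log-Set Cover Conjecture.
\end{abstract}

\section{Introduction}

A rooted, node-labeled tree $P$ is \emph{included} in a tree $T$ if it can be
produced from $T$ by deleting nodes, where the children of a deleted node pass
to its parent. Inclusion is a one-sided form of the tree edit distance and a
basic query on hierarchical data. In the \emph{tree inclusion problem}, we
receive a pattern tree $P$ with $m$ nodes and a target tree $T$ with $n$
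nodes, and we must report the minimal subtrees of $T$ that include $P$.
Let $d$ be the largest number of children of a node of $P$, and let
$O^{\ast}(\cdot)$ hide factors polynomial in the input size. For unordered
trees, Kilpel\"ainen and Mannila~\cite{KM} proved NP-hardness and gave an
$O^{\ast}(4^d)$-time algorithm. Akutsu et al.~\cite{AJLTT} improved this to
$O(d\,2^d mn^2)$ time. They left open whether $O^{\ast}((2-\varepsilon)^d)$
time is possible for some $\varepsilon>0$, even when both trees have height
two.

We answer this question without any restriction on the trees. Our main result
is a deterministic algorithm with running time
\[
O(1.846^d\cdot mn\log^3 n),
\]
which improves both the exponential factor and the dependence on $n$.
We then examine how small the base can be. For target trees of bounded height,
every base larger than $1$ is attainable. For general target trees, we give
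conditional lower bounds that rule this out. They do not match the upper
bound, and the optimal base remains unknown. Table~\ref{tab} lists the
results. The constants hidden in our upper bounds are very large, so the
algorithms are of theoretical interest only.

\begin{table}[ht]
\caption{Bounds for unordered tree inclusion. Here $h(\cdot)$ is the height,
and $\varepsilon>0$ is an arbitrary constant. The $O^{\ast}(1.883^d)$-time
algorithm is randomized.}
\label{tab}
\centering
\small
\begin{tabular}{l|l|l}\hline
Restriction & Time & Reference\\ \hline
none & $O(d\,4^d mn)$ & \cite{KM}\\
none & $O(d\,2^d mn^2)$ & \cite{AJLTT}\\
none & $O(1.846^d mn\log^3 n)$ & Theorem~\ref{thm:main}\\ \hline
$h(P)=1$, $h(T)=2$ & $O^{\ast}(1.883^d)$ & \cite{AJLTT}\\
$h(T)=O(1)$ & $O((1+\varepsilon)^d mn\log^3 n)$ & Corollary~\ref{cor:height}\\ \hline
$h(P)=1$ & not $O^{\ast}(1.07^d)$, under the Log-Set Cover Conjecture
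 & Theorem~\ref{thm:lower}\\ \hline
\end{tabular}
\end{table}

\subsection{Related results}

Ordered tree inclusion is solvable in polynomial time~\cite{KM,BG}. For the
unordered problem, we know of no earlier algorithm with a base below $2$. Its
core is to choose one interval of each of $d$ colors from a laminar family so
that the chosen intervals are disjoint. The general methods for colorful
independent sets in interval graphs~\cite{vB} and for multilinear monomial
detection~\cite{Kou,Wil} apply to this task, but they also take
$O^{\ast}(2^d)$ time.

In October 2026, preprints by Anthropic~\cite{Ant} and OpenAI~\cite{OAI}
refuted the Exponential Time Hypothesis. Building on them, Koana, Kumabe, and
Nederlof~\cite{KKN} and Chen, Mao, and Zhang~\cite{CMZ} solved Set Cover in
subexponential time for sets of bounded size. Gaspers~\cite{Gas} gave a
further proof and reports a Lean formalization. This result, stated below as
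Theorem~\ref{thm:sc}, is the only recent one on which our algorithms depend.
It does not apply to tree inclusion directly, because a single subtree of $T$
may receive an unbounded number of children of a pattern node. For sets of
logarithmic size, the Log-Set Cover Conjecture of Krauthgamer and
Trabelsi~\cite{KT} asserts that the base $2$ is optimal, and this conjecture
is still open~\cite{CMZ}.

\subsection{Techniques}

At each pattern node we must place its children, viewed as colors, on pairwise
incomparable nodes of $T$. Call a node of $T$ heavy if many colors are placed
below it. Once the heavy nodes are known, what remains is Set Cover with sets
of bounded size. The heavy nodes form a small number of paths, and guessing
them costs at most about one bit for each occupied branch that leaves a path.
By itself this gives only the base $2$ again.

The saving comes from an exchange argument. It cuts the paths into an upper
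and a lower part so that each bit spent on the upper part is paid for by a
color from a set that the lower part can hardly use. If the lower part holds
few colors, we guess it as well. Otherwise we treat it by dynamic programming
over color sets, and we share the tables among the different guesses for the
upper part.

Several ingredients are classical. Proposition~\ref{prop:red} follows the
bottom-up scheme of~\cite{KM,AJLTT} and uses the path decomposition
of~\cite{ST}. Lemma~\ref{lem:ext} is a form of the dynamic program
of~\cite{AJLTT}. Lemma~\ref{lem:light} uses a crown reduction~\cite{CFJ}, and
the ordering of colors in Section~\ref{sec:structure} is that of Dulmage and
Mendelsohn~\cite{DM}. The guides in Section~\ref{sec:alg} play a role similar
to that of the fingerprints in~\cite{KKN}.

\section{Definitions and notation}

All trees are rooted and unordered. As in~\cite{AJLTT}, $r(T)$, $h(T)$, and
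$V(T)$ are the root, height, and node set of $T$, the set of children of $v$
is $Chd(v)$, and $T(v)$ is the subtree formed by $v$ and its descendants. We
write $|T|=|V(T)|$. A node is \emph{below} $v$ if it belongs to $T(v)$, so $v$
is below itself. A node is below a set if it is below a member of the set. Two
nodes are \emph{comparable} if one is below the other, and an \emph{antichain}
is a set of pairwise incomparable nodes. The \emph{highest} (\emph{lowest})
members of a set are those with no strict ancestor (descendant) in the set.
Logarithms are binary.

An \emph{inclusion mapping} is a label-preserving injection from the nodes of
one tree to those of another such that $a$ is below $b$ exactly when the image
of $a$ is below the image of $b$. Such a mapping exists if and only if the
first tree is included in the second. We write $P(u)\subset T(v)$ if some
inclusion mapping from $P(u)$ to $T(v)$ sends $u$ to $v$. The task is to
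output the lowest nodes $v$ with $P\subset T(v)$. We assume $n\ge2$.

\begin{definition}
A \emph{list tree} is a tree $F$ together with a set $C$ of \emph{colors} and
lists $L(v)\subseteq C$ such that $L(v')\subseteq L(v)$ whenever $v'$ is below
$v$. A \emph{placement} of $X\subseteq C$ is a map $\phi:X\to V(F)$ with
$c\in L(\phi(c))$ for all $c\in X$ that sends distinct colors to incomparable
nodes. The \emph{placement problem} asks whether $C$ has a placement.
\end{definition}

Nodes in the image of $\phi$ are \emph{occupied}. We say that $X$ can be
placed below a node or a set of nodes if it has a placement whose occupied
nodes all lie there.

\begin{proposition}\label{prop:red}
Let $\gamma>1$. Suppose that the placement problem for list trees with $d$
colors, $n\ge2$ nodes, and height at most $d$ can be solved in
$O(\gamma^d n\log n)$ time. Then unordered tree inclusion can be solved in
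$O(\gamma^d mn\log^3 n)$ time. Only list trees of height at most $h(T)$ are
needed.
\end{proposition}

\begin{proof}
We process the nodes $u$ of $P$ in postorder and find all $v$ with
$P(u)\subset T(v)$. For a leaf $u$ it suffices to compare labels. Otherwise,
let $C=Chd(u)$, and for $x\in V(T)$ let $L(x)$ consist of those $c\in C$ for
which $P(c)$ is included in $T(x)$. These lists are obtained from the earlier
results in $O(dn)$ time. Call $v$ \emph{good} if $C$ can be placed on strict
descendants of $v$. Then $P(u)\subset T(v)$ if and only if $v$ is good and has
the label of $u$. Indeed, an inclusion mapping restricts to a placement of
$C$. Conversely, given a placement $\phi$, inclusion mappings from the trees
$P(c)$ to the trees $T(\phi(c))$ combine with $u\mapsto v$.

Call $x$ \emph{essential} if $L(x)$ contains a color that is in the list of no
child of $x$. By moving each color down as far as possible, we turn any
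placement into one that occupies only essential nodes. To test whether $v$ is
good, we therefore solve the placement problem on the tree formed by $v$ and
its essential strict descendants, with the inherited ancestor relation. In
this tree, $v$ receives the union of the lists of its children. The lists of
the essential nodes on a downward path are nonempty and strictly decreasing,
so the height is at most $|C|$. A test takes $O(\gamma^d|T(v)|\log n)$ time.

Partition $T$ into downward paths by joining every non-leaf to a child with a
largest subtree. Ancestors of good nodes are good, so binary search finds the
good nodes of a path with $O(\log n)$ tests. Every node is below the top nodes
of at most $1+\log n$ paths. Hence the tested subtrees have total size
$O(n\log^2 n)$ for each $u$.
\end{proof}

In Sections~\ref{sec:sub}--\ref{sec:alg}, $F$ is a list tree with $n$ nodes,
$d=|C|$ colors, and height at most $d$. In particular,
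$\sum_x|F(x)|\le(d+1)n$. We fix a small rational $\delta>0$ and an integer
$k\ge6$ with $(9ek)^{1/k}\le2^{\delta}$, and treat both as constants. Then
$1/k\le\delta$, and the estimate $\sum_{i\le s}\binom Ni\le(eN/s)^s$ gives
\begin{equation}\label{eq:small}
\sum_{i\le d/k}\binom{3d}{i}3^i\le2^{\delta d}.
\end{equation}
We also set
\[
\alpha=0.4421,\qquad \beta=0.8843,\qquad
b=\lfloor\alpha d+d/k\rfloor,\qquad \mu=\lceil(\beta+\delta)d\rceil .
\]
These values satisfy $2\alpha<\beta$ and $(1-\alpha)\log 3<\beta$.

\section{Two subroutines}\label{sec:sub}

The first subroutine extends a family of color sets by one subtree. For a
family $\cA$ of subsets of $C$ and a node $x$, let
\[
\cA\oplus x=\{X\cup X'\mid X\in\cA,\ X'\text{ can be placed below }x\}.
\]
Families are stored in tries, together with their sizes.

\begin{lemma}\label{lem:ext}
Given $\cA$, $x$, and $M\ge1$, we can compute $\cA\oplus x$, or find that it
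has more than $M$ members, in $\poly(d)\cdot M\cdot|F(x)|$ time.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_q$ be the children of $x$, where $q\ge0$. A placement below
$x$ either consists of one color on $x$ or is a union of placements below the
$x_i$. Hence
\begin{equation}\label{eq:rec}
\cA\oplus x=\bigl((\cdots(\cA\oplus x_1)\cdots)\oplus x_q\bigr)
\cup\{X\cup\{c\}\mid X\in\cA,\ c\in L(x)\}.
\end{equation}
We evaluate this recursively, with one call per node of $F(x)$. Since the
empty set can be placed anywhere, every family that occurs is contained in the
final result. We may thus stop as soon as one of them has more than $M$
members.
\end{proof}

The second subroutine rests on the following result.

\begin{theorem}[{\cite[Theorem~1.1]{KKN}, \cite[Theorem~1.3(i)]{CMZ}}]
\label{thm:sc}
For every fixed $s$, Set Cover on $\nu$ elements with sets of size at most $s$
can be solved deterministically in $2^{o(\nu)}$ time, up to a factor
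polynomial in the input size.
\end{theorem}

For an antichain $A$ and $X\subseteq C$, let $\Light(A,X)$ be true if $X$ can
be placed below $A$ with fewer than $k^2$ colors below each member of $A$.

\begin{lemma}\label{lem:light}
$\Light(A,X)$ can be evaluated in $2^{o(d)}n$ time.
\end{lemma}

\begin{proof}
Join each $a\in A$ to the colors in $L(a)\cap X$, and compute a maximum
matching of this bipartite graph in $O(d^2n)$ time. Let $B\subseteq A$ be the
set of matched nodes, so $|B|\le d$. We claim that $\Light(A,X)$ implies
$\Light(B,X)$; the converse is clear. Let $A_0\supseteq A\setminus B$ and
$X_0$ be the nodes and colors reachable from $A\setminus B$ by alternating
paths. Then $L(a)\cap X\subseteq X_0$ for all $a\in A_0$, and by maximality
every color in $X_0$ is matched to a node of $A_0\cap B$. Take a placement
that witnesses $\Light(A,X)$. It puts no color of $X\setminus X_0$ below
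$A_0$. Moving every color of $X_0$ to its matching partner therefore gives a
witness for $\Light(B,X)$.

For each $a\in B$, list the sets $X'\subseteq X$ with $|X'|<k^2$ that can be
placed below $a$. This takes $\poly(d)\cdot n$ time in total if we
evaluate~\eqref{eq:rec} starting from $\{\emptyset\}$ and discard all other
sets. Form a Set Cover instance on $B\cup X$ whose sets are the corresponding
sets $\{a\}\cup X'$. A cover by $|B|$ sets uses exactly one set for each
$a\in B$. As the listed families are closed under taking subsets, such a cover
exists if and only if $\Light(B,X)$ holds. There are at most $2d$ elements,
and the sets have size at most $k^2$, so Theorem~\ref{thm:sc} applies.
\end{proof}

\section{The structure of an extremal placement}\label{sec:structure}

Assume that $d\ge k^2$ and that $C$ has a placement. Given a placement, the
\emph{load} $w(v)$ is the number of colors placed below $v$. For an antichain
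$Q$, let $w(Q)=\sum_{v\in Q}w(v)$. A node is \emph{heavy} if its load is at
least $k^2$. The root is heavy, and so is every ancestor of a heavy node. No
heavy node is occupied, and an antichain of heavy nodes has at most $d/k^2$
members. We distinguish three further kinds of nodes.
\begin{itemize}
\item A \emph{tip} is a heavy node without heavy children.
\item A \emph{side node} is a non-heavy node whose parent is heavy but not a
tip. The tips and the side nodes together form an antichain.
\item A \emph{spare node} is a node that is incomparable with all occupied
nodes and lies below a side node of load less than $k$.
\end{itemize}

We fix a placement $\phi$ of $C$ that minimizes the number of heavy nodes;
subject to this, minimizes the total load of the tips; and subject to both,
maximizes the sum of the depths of the occupied nodes.

Define a digraph on $C$, with loops, that has an arc $c\to c'$ whenever
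$c'\in L(\phi(c))$. The arc is \emph{strict} if $c'$ is also in the list of a
child of $\phi(c)$. Let $W$ consist of the colors in the lists of spare nodes
and all colors reachable from them.

\begin{lemma}\label{lem:exchange}
(a) No strict arc has both ends in the same strongly connected component.
(b) No color of $W$ is placed below a tip.
\end{lemma}

\begin{proof}
(a) Such an arc would lie on a simple cycle, possibly a loop. For each arc
$c\to c'$ of the cycle, move $c'$ to $\phi(c)$. Then move the head of the
strict arc on to a child whose list contains it. The result is a placement in
which one occupied node has been replaced by a child. The heavy nodes and
their loads are unchanged, but the sum of the depths has grown, a
contradiction.

(b) Otherwise there are a spare node $x$ and a simple path
$c_1\to\dots\to c_q$, $q\ge1$, such that $c_1\in L(x)$ and $\phi(c_q)$ is
below a tip. Move $c_1$ to $x$, and move $c_{i+1}$ to $\phi(c_i)$ for $i<q$.
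The set of occupied nodes gains $x$ and loses $\phi(c_q)$, so we again have a
placement. Loads grow only at $x$ and its ancestors. Each of these nodes was
already heavy or now has load at most $k<k^2$, so no new heavy node appears.
Thus either the number of heavy nodes drops, or the tips stay the same. In the
latter case their total load drops by one, because $x$ is not below a tip.
Both cases contradict the choice of $\phi$.
\end{proof}

For $Z\subseteq C$, the \emph{width} $\wid_Z(v)$ is the largest size of an
antichain below $v$ in which the list of every node meets $Z$. The width does
not decrease when $Z$ is enlarged or $v$ is replaced by an ancestor. No
placement puts more than $\wid_Z(v)$ colors of $Z$ below $v$. The next lemma
is the source of our saving.

\begin{lemma}\label{lem:Z}
There is a set $Z\subseteq C$ such that
\begin{itemize}
\item[(a)] at most $b$ side nodes $v$ have $\wid_Z(v)\ge k$; and
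\item[(b)] $|Z|\ge\alpha d$, or every heavy node $v$ has $\wid_Z(v)\ge k$.
\end{itemize}
\end{lemma}

\begin{proof}
No arc leaves $W$, and $W\ne C$ by Lemma~\ref{lem:exchange}(b). Order the
strongly connected components outside $W$ as $D_1,\dots,D_q$ so that arcs
between them go from smaller to larger indices. Let $i$ be the least index
with $|D_1\cup\dots\cup D_i|\ge\alpha d$, or let $i=q$ if there is none. Put
\[
Z^-=D_1\cup\dots\cup D_{i-1},\qquad Z=Z^-\cup D_i .
\]
Then $|Z^-|<\alpha d$. By Lemma~\ref{lem:exchange}(a), every strict arc that
ends in $Z$ starts in $Z^-$.

Let $v$ be a side node with $w(v)<k$ below which no color of $Z^-$ is placed.
Consider a node $x$ below $v$ whose list meets $Z$. It is not spare, since
$Z\cap W=\emptyset$, so it is comparable with some $\phi(c)$. Suppose that $x$
is a strict descendant of $\phi(c)$. Then a strict arc leads from $c$ to $Z$,
so $c\in Z^-$. Moreover, $\phi(c)$ is below $v$, because the strict ancestors
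of $v$ are heavy. This contradicts the choice of $v$. Hence $\phi(c)$ is below
$x$. Every such $x$ thus has positive load, and $\wid_Z(v)\le w(v)<k$.

At most $d/k$ side nodes have load at least $k$, and at most $|Z^-|$ have a
color of $Z^-$ placed below them. This proves (a). If $|Z|<\alpha d$, then
$Z=C\setminus W$. By Lemma~\ref{lem:exchange}(b), $Z$ then contains all colors
placed below tips, which gives (b).
\end{proof}

\section{An $O(1.846^d\cdot mn\log^3 n)$-time algorithm}\label{sec:alg}

The algorithm knows neither $\phi$ nor $Z$, and it cannot afford to guess $Z$.
We first show that two small sets of colors suffice to describe the heavy
nodes concisely. We then present the dynamic program.

\subsection{Describing the heavy nodes}

A \emph{guide} is a pair $(Y,Y')$ of sets of at most $d/k$ colors each.
By~\eqref{eq:small}, there are at most $2^{2\delta d}$ guides. Given a guide,
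a \emph{fork} is a node of $F$ with at least two children whose lists meet
$Y$. We ignore guides without forks. The lowest common ancestor of two forks
is a fork, so every subtree $F(v)$ that contains a fork has a unique highest
one. In particular, the forks form a rooted tree $G$ under the ancestor
relation of $F$.

A fork $f$ is \emph{wide} if $\wid_{Y'}(f)\ge k$ and \emph{narrow} otherwise.
The \emph{followers} of a wide fork are its wide children in $G$. The
followers of a narrow fork are all its children in $G$, which are narrow as
well. We compute all of this in $\poly(d)\cdot n$ time, noting that
$\wid_{Y'}(v)$ is the number of lowest nodes in $F(v)$ whose lists meet $Y'$.
We fix an order on the children of each fork.

A \emph{sketch} is a pair $(S,Q)$, where $S$ is a connected set of nodes of
$G$ containing $r(G)$, and $Q$ is a set of leaves of the rooted tree $S$. Let
$E$ be the set of nodes of $F$ that are not in $Q$ and have a member of $S$
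below them. This set is closed under taking ancestors, and the highest nodes
of $V(F)\setminus E$ form an antichain that contains $Q$. We denote the set of
the other members of this antichain by $A(S,Q)$.

We generate sketches from three pieces of data: a fork $x$, a \emph{control
string} in $\{0,1,2,3\}^{3d}$ with at most $d/k$ nonzero symbols, and a string
of \emph{choice bits}. We start with $S=Q=\emptyset$ and call $\Decode(r(G))$.

\medskip
\noindent
Procedure $\Decode(f)$: Add $f$ to $S$, read the next control symbol, and act
according to its value.
\begin{itemize}
\item[0:] If $x$ is a strict descendant of $f$, call \Decode\ on the child of
$f$ in $G$ that has $x$ below it. Otherwise, let $f_0,\dots,f_{q-1}$ be the
followers of $f$, read $q-1$ choice bits as a binary number $i$ (with $i=0$ if
$q=1$), and call $\Decode(f_i)$.
\item[1:] Do nothing further.
\item[2:] Add $f$ to $Q$.
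\item[3:] Read one more control symbol for each child of $f$ in $G$, and call
\Decode\ on the children whose symbol is nonzero.
\end{itemize}

A run is discarded if a string is exhausted or the requested follower does not
exist. Each run takes $\poly(d)$ time, and each completed run yields a sketch.
Let $\cS(x,j)$ be the list of sketches obtained from $x$ by trying all control
strings and all strings of $j$ choice bits. By~\eqref{eq:small}, this takes at
most $2^{j+\delta d}$ runs.

Now let $\phi$ and $Z$ be as in Section~\ref{sec:structure}. We define a
particular guide, called the \emph{correct} one. A tip is unoccupied and has
no heavy child, so at least two of its children have positive load. For each
tip, put into $Y$ two colors placed below different children. Then
$|Y|\le2d/k^2\le d/k$, and every tip is a fork. Let
\[
K=\{f\mid f\text{ is a heavy fork}\},\qquad
K^+=\{f\in K\mid\wid_Z(f)\ge k\},
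\]
and let $R$ be the set of highest members of $K\setminus K^+$. The set $K$ is
a subtree of $G$ that contains $r(G)$, and its leaves are the tips.

For each lowest member $f$ of $K^+$, put into $Y'$ at most $k$ colors of $Z$
that ensure $\wid_{Y'}(f)\ge k$. There are at most $d/k^2$ such $f$, so
$|Y'|\le d/k$. Since $Y'\subseteq Z$, a member of $K$ is wide exactly when it
belongs to $K^+$.

Call $f\in K$ \emph{regular} if it has exactly one child in $K$ and this child
is a follower of $f$. The \emph{price} $p(f)$ of a regular $f$ is its number
of followers minus one, and $p(f)=0$ for all other $f\in K$. An \emph{exit} is
a fork outside $K$ whose parent in $G$ is a non-leaf of $K$. Thus the price of
a regular fork is the number of exits among its followers.

\begin{lemma}\label{lem:price}
For the correct guide, $|K|\le d$, there are at most $d$ exits, and
\[
\sum_{f\in K^+}p(f)\le b,\qquad \sum_{f\in K\setminus K^+}p(f)\le w(R).
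\]
\end{lemma}

\begin{proof}
A side node of load zero is spare, since its strict ancestors are heavy and
hence unoccupied. Its list is then contained in $W$, which is disjoint from
$Y$ by Lemma~\ref{lem:exchange}(b). So every side node whose list meets $Y$
has positive load. It follows that every member of $K$ has two children of
positive load in $F$. The nodes of positive load form a tree with $d$ leaves,
so $|K|\le d$.

Let $e$ be an exit with parent $f$ in $G$, and let $s(e)$ be the child of $f$
in $F$ that has $e$ below it. Then $e$ is the highest fork in $F(s(e))$, so
the map $s$ is injective. If $s(e)$ were heavy, some tip would lie below it
and hence below $e$, making $e$ heavy. Therefore $s(e)$ is a side node. Its
list meets $Y$, so it has positive load.

As side nodes are pairwise incomparable, there are at most $d$ exits, and at
most $w(R)$ of them have their parent below $R$. This gives the second
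inequality. The followers of members of $K^+$ are wide, and a wide exit $e$
satisfies $\wid_Z(s(e))\ge\wid_{Y'}(e)\ge k$. The first inequality now follows
from Lemma~\ref{lem:Z}(a).
\end{proof}

\begin{lemma}\label{lem:code}
For the correct guide, let $(S,Q)$ be a sketch with $S\subseteq K$, and let
$x\in K$. If the non-leaves of $S$ that are not strict ancestors of $x$ have
total price at most $j$, then $(S,Q)\in\cS(x,j)$.
\end{lemma}

\begin{proof}
Use the symbol $2$ at the members of $Q$ and $1$ at the other leaves of $S$.
At a non-leaf $f$, use $0$ if $f$ is regular. Otherwise use $3$ and select the
children of $f$ in $S$.

If a regular $f$ is a strict ancestor of $x$, then its only child in $K$ is
the one that \Decode\ chooses. At any other regular non-leaf with $q$
followers, \Decode\ reads $p(f)=q-1$ bits. These can select any follower,
because $2^{q-1}\ge q$. Hence $j$ choice bits suffice.

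We use one control symbol per node of $S$, and at most one more for each
member of $K$ and each exit. By Lemma~\ref{lem:price}, this makes at most
$3d$. To count the nonzero symbols, let $\tau=d/k^2$. Each of $S$ and $K$ has
at most $\tau$ leaves. So at most $\tau$ members of $K$ have two or more
children in $K$, and they have at most $2\tau$ such children in total. Any
other non-regular non-leaf of $K$ is wide and has a single, narrow child in
$K$. This child belongs to $R$, so there are at most $\tau$ such pairs. The
number of nonzero symbols is therefore at most
$\tau+3\tau+2\tau\le d/k$. Finally, pad both strings with zeros.
\end{proof}

\subsection{The dynamic program}

If $w(R)\le b$, the last two lemmas let us enumerate $K$ using $2b$ choice
bits. Otherwise we enumerate only $K^+\cup R$ and tabulate the color sets that
can be placed below $R$. There are few such sets.

\begin{lemma}\label{lem:few}
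If $R\ne\emptyset$, then for every $j\ge0$ at most $2^{\mu-j}$ sets of $j$ or
more colors can be placed below $R$.
\end{lemma}

\begin{proof}
Each $x\in R$ is heavy and has $\wid_Z(x)<k$. Hence $|Z|\ge\alpha d$ by
Lemma~\ref{lem:Z}(b), and a set $X$ that can be placed below $R$ has
$|X\cap Z|\le k|R|\le d/k$. Summing over all such $X$ and
using~\eqref{eq:small}, we obtain
\[
\sum_X2^{|X|}\le3^{d-|Z|}\sum_{i\le d/k}\binom di2^i
\le3^{(1-\alpha)d}\,2^{\delta d}\le2^{\mu}.
\]
Every set of size at least $j$ contributes at least $2^j$ to the left side.
\end{proof}

Computing such a table from scratch for every candidate for $R$ would be too
slow. Instead, we add the members of $R$ one at a time, and different
candidates share the tables of their common subsets. By Lemma~\ref{lem:few},
once $j$ colors have been placed we can afford about $2^j$ different tables.
The next lemma provides an order in which the description of the current
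subset stays within this budget.

\begin{lemma}\label{lem:order}
Suppose that the nodes of a rooted tree carry real values with sum $\sigma$,
and that all non-leaves have nonnegative values. Then the tree has a postorder
in which every prefix has sum at most $\max(0,\sigma)$.
\end{lemma}

\begin{proof}
We use induction; a single node is trivial. Arrange the $q$ subtrees at the
children of the root by nondecreasing sum, and order each of them by the
induction hypothesis. Let $\sigma_i$ be the total of the first $i$ subtrees.
The sequence $0=\sigma_0,\sigma_1,\dots,\sigma_q$ is convex and
$\sigma_q\le\sigma$, so $\sigma_i\le\max(0,\sigma)$ for all $i$. A prefix that
ends in the $i$th subtree has sum at most
$\sigma_{i-1}+\max(0,\sigma_i-\sigma_{i-1})=\max(\sigma_{i-1},\sigma_i)$.
The full order has sum $\sigma$.
\end{proof}

The algorithm keeps a family $\cT[Q]$ of color sets for each antichain $Q$.
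Only nonempty families are stored. They are held in a balanced search tree
keyed by $Q$, and the members of each family are grouped by size.

\medskip
\noindent
Algorithm \Place: If $d<k^2$, answer by computing $\{\emptyset\}\oplus r(F)$.
Otherwise, perform the following steps for every guide, and reject if no step
accepts.
\begin{itemize}
\item[(1)] For each sketch $(S,\emptyset)\in\cS(r(G),2b)$, accept if
$\Light(A(S,\emptyset),C)$ holds.
\item[(2)] Set $\cT[\emptyset]:=\{\emptyset\}$, and let all other families be
empty. For $i=1,\dots,d$ in turn, go through all forks $x$, all
$j\in\{0,\dots,\mu\}$, and all $(S,Q)\in\cS(x,j)$ with $x\in Q$ and $|Q|=i$:
\begin{itemize}
\item[(2a)] Let $\cA$ consist of the members of $\cT[Q\setminus\{x\}]$ of size
$j$.
\item[(2b)] If $|\cA\oplus x|\le2^{\mu-j}$, add the members of $\cA\oplus x$
to $\cT[Q]$.
\end{itemize}
\item[(3)] For each $(S,Q)\in\cS(r(G),b)$ such that $\cT[Q]$ has at most
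$2^{\mu-b}$ members of size at least $b$, and for each such member $U$, accept
if $\Light(A(S,Q),C\setminus U)$ holds.
\end{itemize}

\begin{lemma}\label{lem:correct}
\Place\ accepts if and only if $C$ has a placement.
\end{lemma}

\begin{proof}
We may assume $d\ge k^2$. By induction on $|Q|$, every member of $\cT[Q]$ can
be placed below $Q$. The sets $A(S,Q)$ and $Q$ are disjoint and their union is
an antichain. Hence the algorithm accepts only if $C$ has a placement.

Conversely, let $\phi$ be the extremal placement and consider the correct
guide. Suppose first that $w(R)\le b$. By Lemmas~\ref{lem:price}
and~\ref{lem:code}, $(K,\emptyset)\in\cS(r(G),2b)$. The nodes with a member of
$K$ below them are exactly the heavy nodes, so $A(K,\emptyset)$ consists of
the highest non-heavy nodes. Thus $\phi$ witnesses
$\Light(A(K,\emptyset),C)$, and Step~(1) accepts.

Now suppose that $w(R)>b$. The set $S^*=K^+\cup R$ is a subtree of $G$
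containing $r(G)$, and the members of $R$ are leaves of it. Give each
$f\in K^+$ the value $p(f)$ and each $x\in R$ the value $-w(x)$. The total is
negative by Lemma~\ref{lem:price}. By Lemma~\ref{lem:order}, $S^*$ has a
postorder in which no prefix has positive sum. Let $x_1,\dots,x_t$ be the
members of $R$ in this order. Let $Q_i=\{x_1,\dots,x_i\}$, and let $U_i$ be
the set of colors that $\phi$ places below $Q_i$.

We claim that $U_i\in\cT[Q_i]$ after round $i$ of Step~(2). This holds for
$i=0$. For $i\ge1$, put $j=|U_{i-1}|$, and let $S_i$ consist of $Q_i$ and its
ancestors in $G$. A non-leaf of $S_i$ that is not an ancestor of $x_i$ is an
ancestor of a member of $Q_{i-1}$. It therefore precedes $x_i$, since subtrees
are contiguous in a postorder. The prefix that ends just before $x_i$ has
nonpositive sum, so these nodes have total price at most $w(Q_{i-1})=j$. By
Lemma~\ref{lem:code}, $(S_i,Q_i)\in\cS(x_i,j)$.

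The corresponding family $\cA$ contains $U_{i-1}$, so $\cA\oplus x_i$ contains
$U_i$. All members of $\cA\oplus x_i$ have size at least $j$ and can be placed
below $R$. Lemma~\ref{lem:few} gives $1\le|\cA\oplus x_i|\le2^{\mu-j}$. Hence
$j\le\mu$, and Step~(2b) adds $U_i$ to $\cT[Q_i]$. This proves the claim.

By Lemmas~\ref{lem:price} and~\ref{lem:code}, $(S^*,R)\in\cS(r(G),b)$. By
Lemma~\ref{lem:few}, $\cT[R]$ passes the size test in Step~(3), and $U_t$ is
tried because $|U_t|=w(R)>b$. The set $E$ of this sketch contains only heavy
nodes, so $\phi$ places $C\setminus U_t$ below $A(S^*,R)$. Finally, no
$a\in A(S^*,R)$ is heavy. Otherwise some tip would lie below $a$. This tip is
not in $S^*$, so it is below a member of $R$, which would then be comparable
with $a$. Thus $\Light(A(S^*,R),C\setminus U_t)$ holds, and Step~(3) accepts.
\end{proof}

\begin{lemma}\label{lem:time}
\Place\ runs in $2^{(\beta+5\delta)d+o(d)}\,n\log n$ time.
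\end{lemma}

\begin{proof}
For $d<k^2$ the time is $O(n)$. Otherwise, consider one guide. At most
$2^{O(d)}n$ families are stored, so finding one takes $\poly(d)\cdot\log n$
time. Step~(1) generates at most $2^{2b+\delta d}\le2^{(\beta+3\delta)d}$
sketches and evaluates \Light\ at most once for each. Step~(3) generates at
most $2^{b+\delta d}$ sketches and evaluates \Light\ at most
$2^{b+\delta d}\,2^{\mu-b}=2^{\mu+\delta d}$ times. Each evaluation, including
the construction of $A(S,Q)$, takes $2^{o(d)}n$ time by
Lemma~\ref{lem:light}. By Lemma~\ref{lem:ext}, Step~(2) takes time at most
\[
\poly(d)\cdot\log n\cdot\sum_x\sum_{j=0}^{\mu}
2^{j+\delta d}\,2^{\mu-j}\,|F(x)|
\le\poly(d)\cdot2^{\mu+\delta d}\,n\log n .
\]
Since $\mu\le(\beta+\delta)d+1$ and there are at most $2^{2\delta d}$ guides,
the bound follows.
\end{proof}

For $\delta=10^{-5}$ we have $\beta+5\delta<0.8844<\log1.846$.
Proposition~\ref{prop:red} and Lemmas~\ref{lem:correct} and~\ref{lem:time} now
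yield our main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for unordered tree inclusion that runs in
$O(1.846^d\cdot mn\log^3 n)$ time.
\end{theorem}

The base arises from balancing the two cases, which cost roughly
$4^{\alpha d}$ and $3^{(1-\alpha)d}$. For shallow target trees, no choice bits
are needed at all.

\begin{corollary}\label{cor:height}
For all fixed $h$ and $\varepsilon>0$, unordered tree inclusion with
$h(T)\le h$ can be solved deterministically in
$O((1+\varepsilon)^d\cdot mn\log^3 n)$ time.
\end{corollary}

\begin{proof}
Choose $\delta$ with $2^{3\delta}<1+\varepsilon$, and choose $k$ as before with
$k\ge2h+2$. The list trees have height at most $h$, so $|K|\le(h+1)d/k^2$ for
the correct guide. Encode $(K,\emptyset)$ with the symbol $1$ at all leaves
and $3$ at all non-leaves. This uses at most $3d$ control symbols, of which at
most $2|K|\le d/k$ are nonzero. Hence it suffices to run Step~(1) with
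$\cS(r(G),0)$ for every guide, which takes $2^{3\delta d+o(d)}n$ time.
Proposition~\ref{prop:red} completes the proof.
\end{proof}

\section{A conditional lower bound for the case of $h(P)=1$}

We now show that Corollary~\ref{cor:height} does not extend to all target
trees unless Set Cover with large sets has a faster algorithm as well. The
reason is that $\lambda$ pattern leaves can select one of $2^\lambda$
subtrees.

\begin{lemma}\label{lem:gadget}
Let $\lambda\ge1$, and let $\cB$ be a nonempty family of at most $2^\lambda$
subsets of a universe with $\nu$ elements. For any $q\ge1$, we can construct
trees $P$ and $T$ with $h(P)=1$, $d=\nu+q\lambda$, and $n=O(q\nu2^\lambda)$,
in time polynomial in their size, such that $P$ is included in $T$ if and only
if at most $q$ members of $\cB$ cover the universe.
\end{lemma}

\begin{proof}
The roots of $P$ and $T$ share a label that occurs nowhere else. The root of
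$P$ has one leaf labeled by each element and one leaf labeled by each pair
$(i,j)$ with $1\le i\le q$ and $1\le j\le\lambda$. To the root of $T$ we
attach $q$ complete binary trees of height $\lambda$. In the $i$th of them,
the root has a label not used in $P$, and all nodes at depth $j\ge1$ have the
label $(i,j)$. We assign members of $\cB$ to its $2^\lambda$ bottom nodes,
using every member at least once. Each bottom node receives one leaf for each
element of its set, labeled by that element.

An inclusion mapping sends the leaves $(i,1),\dots,(i,\lambda)$ to
incomparable nodes at depths $1,\dots,\lambda$ of the $i$th binary tree.
Exactly $2^{\lambda-1}+\dots+1=2^\lambda-1$ bottom nodes lie below these
images. Hence only one set per binary tree is available for the elements, and
these sets cover the universe. Conversely, given a cover, repeat sets until
there are $q$ of them and choose a corresponding bottom node in each binary
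tree. Map the pairs $(i,j)$ to the siblings of the nodes on the paths to the
chosen nodes, and map each element to a leaf below a chosen node.
\end{proof}

To keep $q\lambda$ linear in $\nu$, we use the sparsifier of Chen, Mao, and
Zhang. Its proof does not depend on the new algorithms for satisfiability.

\begin{theorem}[{\cite[Theorem~3.5]{CMZ}}]\label{thm:sparse}
Let a family of sets of size at most $\kappa$ cover a universe with $\nu$
elements. Let $l$ be an integer with $1\le l\le\nu/\kappa$, and let
$N=\sum_{i\le\kappa l}\binom\nu i$. In time $N$ times a polynomial in the
input size, one can compute at most $N$ subfamilies, each with at most
$l\lceil N^{1/l}\rceil$ members, one of which contains a minimum cover.
\end{theorem}

The Log-Set Cover Conjecture~\cite{KT} states that for every $\varepsilon>0$
there is a bound $\Delta=O(\varepsilon^{-1}\log\nu)$ such that Set Cover on
$\nu$ elements with sets of size at most $\Delta$ cannot be solved in
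$O^{\ast}(2^{(1-\varepsilon)\nu})$ time.

\begin{theorem}\label{thm:lower}
Suppose that unordered tree inclusion with $h(P)=1$ can be solved in
$O^{\ast}(1.07^d)$ time. Then for every $\Delta=o(\nu)$, Set Cover on $\nu$
elements with sets of size at most $\Delta$ can be solved in
$O^{\ast}(2^{0.95\nu})$ time. In particular, the Log-Set Cover Conjecture
fails.
\end{theorem}

\begin{proof}
Let $t\le\nu$ be the allowed number of sets. We may assume that $\nu$ is large
and that every element lies in some set. Fix a large constant $q$ divisible by
$20$. We make $t$ divisible by $q$ by adding fewer than $q$ new elements, each
with its own singleton set, and raising $t$ accordingly.

Let $\kappa=\lceil\nu/q\rceil+\Delta$, and let $\cB$ consist of the nonempty
sets of at most $\kappa$ elements that can be covered by $t/q$ input sets. The
usual dynamic program, restricted to subsets of size at most $\kappa$,
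computes $\cB$. If $q$ members of $\cB$ cover the universe, then so do $t$
input sets. Conversely, shrink a cover by $t$ input sets to a partition into
$t$ possibly empty parts. Sort the parts by size and deal them cyclically into
$q$ piles. Each pile gets $t/q$ parts, and the numbers of elements in any two
piles differ by at most $\Delta$. Hence the nonempty piles give a cover by at
most $q$ members of $\cB$.

Apply Theorem~\ref{thm:sparse} to $\cB$ with $l=q/20$. We have
$\kappa l=\nu/20+o(\nu)$, and the binary entropy of $1/20$ is less than
$0.2865$, so $N\le2^{0.2865\nu}$. For each subfamily, apply
Lemma~\ref{lem:gadget} with $\lambda\le5.73\nu/q+O(1)$. This gives
$d\le6.74\nu$. Solving all these instances takes time
\[
2^{0.2865\nu}\cdot1.07^{6.74\nu}\le2^{0.946\nu},
\]
multiplied by a polynomial in the size of the trees. That factor, the time
needed to construct $\cB$, and the polynomial factor in
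Theorem~\ref{thm:sparse} are all $O^{\ast}(2^{O(\nu\log q/q)})$. For
sufficiently large $q$, the total is $O^{\ast}(2^{0.95\nu})$.
\end{proof}

\section{Concluding remarks}

The base $2$ is not optimal for unordered tree inclusion. Under the Log-Set
Cover Conjecture, the infimum of the attainable bases lies between $1.07$ and
$1.846$, and we were unable to close this gap. Algorithm \Place\ uses
exponential space, and we do not know whether a base below $2$ is possible in
polynomial space, or without Theorem~\ref{thm:sc}.

The exchanges in Lemma~\ref{lem:exchange} preserve the existence of a
placement, but they need not preserve its cost when nodes carry weights. It
therefore remains open whether a similar bound holds for weighted variants of
tree inclusion.

\begin{thebibliography}{99}

\bibitem{AJLTT}
T.~Akutsu, J.~Jansson, R.~Li, A.~Takasu, and T.~Tamura.
New and improved algorithms for unordered tree inclusion.
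\emph{Theoretical Computer Science}, 883:83--98, 2021. arXiv:1712.05517.

\bibitem{Ant}
Anthropic.
A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, Hexagon:2610.00577, October 2026.

\bibitem{vB}
R.~van Bevern, M.~Mnich, R.~Niedermeier, and M.~Weller.
Interval scheduling and colorful independent sets.
\emph{Journal of Scheduling}, 18(5):449--469, 2015.

\bibitem{BG}
P.~Bille and I.~L. G{\o}rtz.
The tree inclusion problem: In linear space and faster.
\emph{ACM Transactions on Algorithms}, 7(3):38, 2011.

\bibitem{CMZ}
L.~Chen, Y.~Mao, and G.~Zhang.
Refuting the Set Cover Conjecture via decision sparsification.
arXiv:2612.05587, 2026.

\bibitem{CFJ}
B.~Chor, M.~Fellows, and D.~Juedes.
Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps.
In \emph{Proc.\ WG 2004}, pages 257--269, 2004.

\bibitem{DM}
A.~L. Dulmage and N.~S. Mendelsohn.
Coverings of bipartite graphs.
\emph{Canadian Journal of Mathematics}, 10:517--534, 1958.

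\bibitem{Gas}
S.~Gaspers.
A refutation of \#ETH via Ring CSPs, and its algorithmic consequences.
arXiv:2612.34699, 2026.

\bibitem{KM}
P.~Kilpel\"ainen and H.~Mannila.
Ordered and unordered tree inclusion.
\emph{SIAM Journal on Computing}, 24(2):340--356, 1995.

\bibitem{KKN}
T.~Koana, S.~Kumabe, and J.~Nederlof.
Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via
containers. arXiv:2612.05927, 2026.

\bibitem{Kou}
I.~Koutis.
Faster algebraic algorithms for path and packing problems.
In \emph{Proc.\ ICALP 2008}, pages 575--586, 2008.

\bibitem{KT}
R.~Krauthgamer and O.~Trabelsi.
The Set Cover Conjecture and subgraph isomorphism with a tree pattern.
In \emph{Proc.\ STACS 2019}, article 45, 2019.

\bibitem{OAI}
OpenAI.
The Exponential Time Hypothesis is false.
Preprint, October 2026.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26(3):362--391, 1983.

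\bibitem{Wil}
R.~Williams.
Finding paths of length $k$ in $O^{\ast}(2^k)$ time.
\emph{Information Processing Letters}, 109(6):315--318, 2009.

\end{thebibliography}

\end{document}
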